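# A short proof of the derived Milnor–Moore theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heine proved that, when norm maps are invertible, the unit $X\to\operatorname{Prim}\mathcal U(X)$ of the enveloping Hopf algebra adjunction is a nilpotent completion. We give a short proof, for all reduced operads, in which the longest step of his argument becomes an interchange of limits. We then deduce the rational Milnor–Moore theorem from a degree count in a universal example, and recover the chromatic form.

## 1. Results and previous work

Let $\mathcal C$ be a stable presentably symmetric monoidal ∞-category with unit $\mathbb 1$. We say that $\mathcal C$ has *invertible norms* if $W_{h\Sigma_m}\to W^{h\Sigma_m}$ is an equivalence for every $m$ and every $\Sigma_m$-object $W$.

Let $O$ be a reduced operad in $\mathcal C$, so that $O(0)=0$ and $O(1)=\mathbb 1$. Let $K$ be its Koszul dual cooperad. There is an adjunction
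$$\mathrm{TQ}:\mathrm{Alg}_O(\mathcal C)\rightleftarrows \mathrm{coAlg}_K(\mathcal C):\operatorname{Prim},$$
where coalgebras are not assumed conilpotent. The completion of an $O$-algebra $X$ is $X^\wedge=\lim_n\tau_nO\circ_OX$, where $\tau_n$ discards arities above $n$ [HH].

**Theorem A.** *If $\mathcal C$ has invertible norms, the unit $X\to\operatorname{Prim}\mathrm{TQ}(X)$ is naturally equivalent to $X\to X^\wedge$ as a map of $O$-algebras.*

Let $L$ be the shifted spectral Lie operad, written $\mathrm{Lie}(1)$ in [He]. Lie algebras are the same as group objects in $L$-algebras. On group objects, the adjunction for $L$ becomes
$$\mathcal U:\mathrm{Alg}_{\mathrm{Lie}}(\mathcal C)\rightleftarrows\mathrm{Hopf}(\mathcal C):\operatorname{Prim}.$$

**Theorem B.** *If $\mathcal C$ has invertible norms, the unit $X\to\operatorname{Prim}\mathcal U(X)$ of a Lie algebra $X$ is the completion map $X\to X^\wedge$, where $X$ is regarded as a group object in $L$-algebras.*

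**Theorem C.** *If $\mathcal C$ is $\mathbb Q$-linear, then $\mathcal U$ is fully faithful.*

### Previous work

Theorem B is the main theorem of Heine [He, Theorem 1.1]. He deduces it from his Theorem 1.4, which gives Theorem A. Heuts [H1, Theorem 2.1] identifies both the unit and the counit for divided power coalgebras, with no hypothesis on norms. Both authors use bar–cobar duality for operads and approximations of operads and cooperads. Petersen, Roca i Lucio and Yalin [PRY] give a model-categorical proof for chain complexes over a field, under finiteness assumptions.

Theorem C is due to Gaitsgory and Rozenblyum [GR, Chapter 6, Theorem 4.4.6]. Heine reproves it by showing that rational loop algebras are trivial and then, following Heuts, that trivial algebras are complete.

### What is new

The contribution lies in two simplifications.

1. Heine compares the unit with the completion through a square, two sides of which must be inverted. For one side he uses Koszul duality in $\mathcal C^{\mathrm{op}}$, the bar–cobar equivalence for operads and right modules, and the Koszul duals of free approximations to operads [He, 3.5–3.10]. We show that this side is invertible simply because limits commute with limits. The other side is a short induction, essentially [He, Lemma 3.12], which we reprove.

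2. We prove Theorem C without showing that loop algebras are trivial. This removes the levelwise tensor product of operads and the chain-level model used in [He, 4.20–4.25]. We show instead that the universal error terms of the completion are free right modules lying in different degrees. The use of free right modules is inspired by the approach of Dotsenko and Tamaroff to Poincaré–Birkhoff–Witt theorems [DT].

For Theorem A we assume only the constructions needed to state it, recalled in §2. The classical facts about $L$ used afterwards are stated where they are needed.

## 2. Definitions

### Right modules

Let $\mathcal S$ be the ∞-category of symmetric sequences in $\mathcal C$ in arities $\ge1$. It is monoidal under the composition product, with unit $I$, and it acts on $\mathcal C$:
$$
\begin{aligned}
(P\circ P')(k)&=\bigoplus_{\pi}P(\pi)\otimes\bigotimes_{b\in\pi}P'(b),\\
P\circ V&=\bigoplus_{m\ge1}\big(P(m)\otimes V^{\otimes m}\big)_{h\Sigma_m}.
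\end{aligned}\tag{1}
$$
Here $\pi$ runs over the partitions of $\{1,\dots,k\}$. Both products preserve colimits in the first variable and sifted colimits in the second. Relative composition products therefore exist and are associative [HA, §4.4].

Right $O$-modules form a stable ∞-category. Each right module $M$ has natural arity truncations $M_{>n}\to M\to\tau_nM$, which form a cofiber sequence. For $M=O$ these are maps of bimodules.

A module is *trivial* if it is restricted along the augmentation $O\to I$. Put
$$\overline M=M\circ_OI.$$
This is exact in $M$. There is a natural module map $h:M\to\overline M$, where the target has the trivial action.

**Lemma 1.**

(a) *$M$ vanishes in arities $<n$ if and only if $\overline M$ does, and then $h$ is an equivalence in arity $n$. In particular, $M\mapsto\overline M$ detects equivalences.*

(b) *A right module concentrated in one arity is trivial.*

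*Proof.* Suppose that $M$ vanishes below arity $n$. By (1) and $O(1)=\mathbb 1$, the bar construction $M\circ O^{\circ\bullet}$ is constant in arities $\le n$. So $h$ is an equivalence in those arities. Applying this at the lowest nonzero arity of $M$ gives the converse.

If $M$ is concentrated in arity $n$, then $M\to\overline M\to\tau_n\overline M$ is an equivalence onto a trivial module. ∎

### Coalgebras

We recall the construction of the adjunction; see [FG, §3], [BCN, §3.4], [H1] and [He, §2.2].

The functor $\mathrm{TQ}(X)=I\circ_OX$ is left adjoint to the trivial algebra functor. Its comonad is the action of the cooperad $K=I\circ_OI$, whose comultiplication inserts the augmentation:
$$I\circ_OO\circ_OI\longrightarrow I\circ_OI\circ_OI=K\circ K.$$
The same insertion makes $\overline M$ a right $K$-comodule and $\mathrm{TQ}(X)$ a left $K$-comodule. Their cobar complex $\overline M\circ K^{\circ\bullet}\circ\mathrm{TQ}(X)$ is thus obtained by applying $M\circ_O-$ to the monad resolution
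$$X\longrightarrow(\mathrm{triv}\,\mathrm{TQ})^{\bullet+1}X.\tag{2}$$
In particular, it is coaugmented by $M\circ_OX$.

Comodules for the action $\circ$ are the conilpotent divided power coalgebras. Ordinary coalgebras are defined using
$$P*V=\prod_{m\ge1}\big(P(m)\otimes V^{\otimes m}\big)^{h\Sigma_m}.\tag{3}$$
This formula gives an action of $\mathcal S$ on $\mathrm{Pro}(\mathcal C)$, where the tensor product preserves limits. The ∞-category $\mathrm{coAlg}_K(\mathcal C)$ consists of the $K$-comodules for this action whose underlying object lies in $\mathcal C$.

We form diagrams involving $*$ in $\mathrm{Pro}(\mathcal C)$ and then apply the right adjoint $\lim:\mathrm{Pro}(\mathcal C)\to\mathcal C$ of the inclusion. So a right comodule $N$ and a coalgebra $D$ have a cobar complex $(N\circ K^{\circ\bullet})*D$ in $\mathcal C$, whose terms are given by (3) computed in $\mathcal C$.

The norms, followed by the map from the sum to the product, give a comparison of actions
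$$\mathrm{Nm}:P\circ V\longrightarrow P*V.$$
This comparison defines the functor that forgets conilpotence and divided powers. It makes $\mathrm{TQ}$ a colimit-preserving functor to $\mathrm{coAlg}_K(\mathcal C)$, and $\operatorname{Prim}$ is its right adjoint.

## 3. The unit is the completion

Fix an $O$-algebra $X$ and put $D=\mathrm{TQ}(X)$. For a right $O$-module $M$, define
$$\Theta(M)=\operatorname{Tot}\big((\overline M\circ K^{\circ\bullet})*D\big).$$
Let $\rho_M$ be the composite
$$M\circ_OX\longrightarrow\operatorname{Tot}\big(\overline M\circ K^{\circ\bullet}\circ D\big)\xrightarrow{\ \mathrm{Nm}\ }\Theta(M).$$
This is a form of the Koszul duality arrow of Ayala and Francis; see [Am] and [He, Construction 3.11]. We first unwind what it is for $M=O$.

**Lemma 2.** *The map $\rho_O$ is the unit $X\to\operatorname{Prim}D$.*

*Proof.* We have $\overline O=I$, and $\mathrm{TQ}$ sends the free algebra $O\circ V$ to $V$ with the trivial coaction.

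For either action, the cofree resolution of a comodule identifies comodule maps out of the trivial comodule $V$ with maps from $V$ to the totalized cobar complex with coefficients in $I$. In particular, for any coalgebra $E$, the underlying object of $\operatorname{Prim}E$ is $G(E)=\operatorname{Tot}(K^{\circ\bullet}*E)$.

The cofree resolution of $D$ for $\circ$ is $\mathrm{TQ}$ applied to (2), and $\mathrm{Nm}$ maps it to the cofree resolution for $*$. Hence the composite
$$\operatorname{Map}_{\mathcal C}(V,X)=\operatorname{Map}_O(O\circ V,X)\to\operatorname{Map}_{K,\circ}(V,D)\to\operatorname{Map}_{K,*}(V,D)$$
is composition with $\rho_O$. By definition it is also composition with the unit. This proves the claim in $\mathcal C$.

Now consider algebra structures. If $M$ is a bimodule, its left action commutes with all the constructions above. Through the maps $O\circ(P*D)\to(O\circ P)*D$ given by $\mathrm{Nm}$, it makes $\rho_M$ a map of $O$-algebras, naturally in $M$ and $X$. In the same way each $G(E)$ is an $O$-algebra. The algebra map
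$$\operatorname{Prim}E\xrightarrow{\rho_O}G(\mathrm{TQ}\operatorname{Prim}E)\longrightarrow G(E)$$
carries the unit to $\rho_O$. It is an equivalence by the claim in $\mathcal C$ and the triangle identity. ∎

**Proposition 3.** *For every right $O$-module $M$, consider the naturality square*
$$\begin{array}{ccc}
M\circ_OX&\xrightarrow{\ \rho_M\ }&\Theta(M)\\
\downarrow&&\downarrow\\
\lim_n\tau_nM\circ_OX&\longrightarrow&\lim_n\Theta(\tau_nM).
\end{array}$$
*The right map is always an equivalence. If $\mathcal C$ has invertible norms, so is the bottom map.*

*Proof. The right map.* The $s$-th term of the cosimplicial object defining $\Theta(M)$ is
$$\prod_{m\ge1}\big((\overline M\circ K^{\circ s})(m)\otimes D^{\otimes m}\big)^{h\Sigma_m}.$$
By Lemma 1(a) and (1), the sequence $\overline{M_{>n}}\circ K^{\circ s}$ vanishes in arities $\le n$. So $M\to\tau_nM$ induces an equivalence on the $m$-th factor as soon as $n\ge m$. The claim follows because $\lim_n$ commutes with products and totalizations.

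*The bottom map.* The source and target of $\rho$ are exact in the module, and $\tau_nM$ is a finite extension of modules concentrated in one arity. So it suffices to show that $\rho_P$ is an equivalence when $P$ is concentrated in one arity $m$.

By Lemma 1(b), $P$ is trivial. Hence $P\circ_OX=P\circ D$, and $\overline P=P\circ K$ is a cofree comodule. The counit of $K$ splits both cobar complexes, compatibly with $\mathrm{Nm}$. Thus $\rho_P$ is $\mathrm{Nm}:P\circ D\to P*D$. This is the norm of the $\Sigma_m$-object $P(m)\otimes D^{\otimes m}$, which is an equivalence by hypothesis. ∎

**Proof of Theorem A.** Take $M=O$ and apply Lemma 2. The $\tau_nO$ form a tower of bimodules, so the square is a square of $O$-algebras, natural in $X$. ∎

For $M=O$ the square is exactly that of [He, Theorem 1.4], so that theorem is also proved in full.

## 4. Lie algebras and Hopf algebras

By definition, $L$ is the cobar construction of the non-counital cocommutative cooperad. Its Koszul dual $K$ is that cooperad [C2]. Thus $K(k)=\mathbb 1$ for all $k\ge 1$, and each cocomposition is an equivalence. Adding a copy of $\mathbb 1$ identifies $K$-coalgebras with coaugmented cocommutative coalgebras. Their group objects form $\mathrm{Hopf}(\mathcal C)$.

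A Lie algebra structure on $X$ is an $L$-algebra structure on $Y=X[1]$. The functor
$$\Omega:\mathrm{Alg}_L(\mathcal C)\to\mathrm{Grp}(\mathrm{Alg}_L(\mathcal C))$$
is an equivalence. Indeed, the forgetful functor to $\mathcal C$ is conservative and preserves limits and geometric realizations. It therefore carries the unit and counit of the delooping adjunction to those of $\Sigma\dashv\Omega$ in $\mathcal C$. We identify $X$ with the group object $\Omega Y$, whose underlying object is $X$.

The functor $\mathcal U$ is $\mathrm{TQ}$ applied to group objects. This makes sense by the following known fact ([He, Proposition 4.4]; see also [BH]). It is needed only to define $\mathcal U$, but Lemma 1 gives a quick proof.

**Lemma 4.** *The functor $\mathrm{TQ}:\mathrm{Alg}_L(\mathcal C)\to\mathrm{coAlg}_K(\mathcal C)$ preserves finite products.*

*Proof.* It preserves the zero object. Products of counital cocommutative coalgebras are tensor products [HA, Proposition 3.2.4.7]. So we must show that
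$$\varphi=(p,\,p',\,(p\otimes p')\delta):\ \mathrm{TQ}(X\times X')\to\mathrm{TQ}X\oplus\mathrm{TQ}X'\oplus(\mathrm{TQ}X\otimes\mathrm{TQ}X')$$
is an equivalence. Here $p$ and $p'$ come from the projections, and $\delta$ is the arity two part of the coaction followed by the transfer. The pair $(X,X')$ is a retract of $(X\times X',X\times X')$, so we may assume $X'=X$. Write $\varphi_X$ for the resulting map.

The same formula defines $\varphi_B$ for a left $L$-module $B$ in $\mathcal S$, with Day convolution as the tensor product. Relative composition is exact and preserves tensor products in its first variable. Hence $\varphi_L$ is a map of right modules, $\varphi_X=\varphi_L\circ_LX$, and $\overline{\varphi_L}=\varphi_I$. By Lemma 1(a), it suffices to treat
$$\varphi_I:K\circ(I\oplus I)\to K\oplus K\oplus(K\otimes K).$$
In arity $k$, both sides are sums of copies of $\mathbb 1$ indexed by the two-colourings of $\{1,\dots,k\}$. The map is diagonal, and its entries are identities or cocompositions of $K$. So it is an equivalence. ∎

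**Proof of Theorem B.** The unit of $\mathcal U\dashv\operatorname{Prim}$ is the unit of $\mathrm{TQ}\dashv\operatorname{Prim}$ applied to a group object. Theorem A identifies the latter with completion. The identification is natural, so it respects the group structures. ∎

## 5. The rational case

Let $\mathcal C$ be $\mathbb Q$-linear. Then $\mathcal C$ has invertible norms, and symmetric sequences of rational chain complexes act on it. In this section all symmetric sequences are sequences of rational chain complexes, graded homologically. We use two classical facts.

* $L(k)$ has homology only in degree $1-k$, since $L$ is the shifted classical Lie operad [C1]. Also, $K(k)=\mathbb Q$ lies in degree $0$.
* A map of symmetric sequences that is zero on homology is null, because $\mathbb Q[\Sigma_k]$ is semisimple.

The following estimate is due to Heuts; see [He, Lemma 4.26].

**Lemma 5.** *For $n\ge1$, the sequence $\overline{L_{>n}}$ has homology only in degree $-n$.*

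*Proof.* Regard $L(j)$ as a right module concentrated in arity $j$. By Lemma 1(b), $\overline{L(j)}=L(j)\circ K$, which lies in degree $1-j$.

In each arity, $\overline{L_{>n}}$ is a finite extension of the $\overline{L(j)}$ with $j>n$. So it lies in degrees $\le-n$, and it vanishes in arity $1$.

Since $\overline L=I$, it agrees in arities $\ge2$ with $\overline{\tau_nL}[-1]$. This is a finite extension of the $\overline{L(j)}[-1]$ with $j\le n$, so it lies in degrees $\ge-n$. ∎

Call a sequence $E$ *pure of weight $w$* if each $E(k)$ has homology only in degree $w-k$. Then $E\circ L$ is also pure of weight $w$. Indeed, the summand of (1) with block sizes $k_1,\dots,k_j$ lies in degree
$$(w-j)+\sum_i(1-k_i)=w-k.$$

**Lemma 6.** *If $N$ is a right $L$-module and $E=\overline N$ is pure, then $N$ is equivalent to the free module $E\circ L$.*

*Proof.* We construct a section of $h:N\to E$ in symmetric sequences, one arity at a time. Suppose it is given in arities $<k$. Let $N'$ be the cofiber of the induced module map $E_{<k}\circ L\to N$.

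Then $\overline{N'}=E_{\ge k}$, so $N'(k)\simeq E(k)$ by Lemma 1(a). We obtain a cofiber sequence
$$(E_{<k}\circ L)(k)\longrightarrow N(k)\xrightarrow{\ h\ }E(k).$$
Its outer terms have homology in the same single degree. The connecting map is therefore null, and the section extends to arity $k$.

The resulting module map $E\circ L\to N$ becomes the identity of $E$ after applying $-\circ_LI$. It is an equivalence by Lemma 1(a). ∎

**Proof of Theorem C.** By Theorem B, it suffices to show that $\Omega Y\to(\Omega Y)^\wedge$ is an equivalence for every $L$-algebra $Y$. Equivalently, we must show that
$$\lim_nL_{>n}\circ_L\Omega Y=0.$$

Let $B=0\times_L0$ be the loop object of $L$ in $L$-bimodules. Pullbacks of left modules are computed on underlying objects, and relative composition is exact in its first variable. Hence
$$B\circ_LY\simeq\Omega Y\qquad\text{and}\qquad B\circ_LI\simeq\Omega I$$
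as left $L$-modules. Moreover, $\Omega I$ is the trivial left module on $I[-1]$, because restriction of scalars preserves limits.

Consider the tower of right modules $N_n=L_{>n}\circ_LB$. The two equivalences give
$$N_n\circ_LY\simeq L_{>n}\circ_L\Omega Y,\qquad\overline{N_n}\simeq\overline{L_{>n}}\circ(I[-1]).$$
Composing with $I[-1]$ lowers degrees by $k$ in arity $k$. So $\overline{N_n}$ is pure of weight $-n$ by Lemma 5. By Lemma 6, $N_n$ is free on $\overline{N_n}$, and is itself pure of weight $-n$.

The module map $N_{n+1}\to N_n$ is therefore adjoint to a map of symmetric sequences $\overline{N_{n+1}}\to N_n$. These two sequences are pure of different weights, so the map is null. Consequently every transition map in the tower $N_n\circ_LY$ is null, and its limit is zero. ∎

## 6. The chromatic case

Fix a prime and a height $r\ge1$. Let $\Phi:\mathcal S_{v_r}\to\mathrm{Sp}_{T(r)}$ be the Bousfield–Kuhn functor on $v_r$-periodic homotopy types. As in [He], we use two published theorems.

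* The ∞-category $\mathrm{Sp}_{T(r)}$ has invertible norms [Ku].
* The functor $\Phi$ lifts to an equivalence $\mathcal S_{v_r}\simeq\mathrm{Alg}_L(\mathrm{Sp}_{T(r)})$ [H2, Theorem 2.6].

**Corollary D** ([He, Theorem 1.3]). *For $Z\in\mathcal S_{v_r}$, the unit $\Phi(Z)[-1]\to\operatorname{Prim}\mathcal U(\Phi(Z)[-1])$ is the Goodwillie completion $\Phi(\Omega Z)\to\lim_nP_n\Phi(\Omega Z)$.*

*Proof.* The Lie algebra $\Phi(Z)[-1]$ corresponds to the group object $\Omega\Phi(Z)\simeq\Phi(\Omega Z)$. By Theorem B, it remains to see that $X\mapsto\tau_nL\circ_LX$ is the $n$-excisive approximation of the forgetful functor. This is due to Pereira [P], and we recall the argument.

The diagonal of a functor of $m$ variables is $m$-excisive if the functor is linear in each variable. It is killed by $P_n$ for $n<m$ if the functor is reduced in each variable [HA, §6.1.3].

The functor $\tau_nL\circ_L-$ is a finite extension of the functors $(L(m)\otimes\mathrm{TQ}(-)^{\otimes m})_{h\Sigma_m}$ with $m\le n$. These are $n$-excisive because $\mathrm{TQ}$ preserves colimits. By the bar construction, the fiber $L_{>n}\circ_L-$ is built by colimits from functors $X\mapsto W\otimes X^{\otimes m}$ with $m>n$. The target is stable, so $P_n$ preserves colimits and kills this fiber. ∎

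## References

[Am] A. Amabel, *Poincaré/Koszul duality for general operads*, arXiv:1910.09076.

[BCN] L. Brantner, R. Campos, J. Nuiten, *PD operads and explicit partition Lie algebras*, arXiv:2104.03870.

[BH] M. Blans, G. Heuts, *A characterization of the spectral Lie operad*, arXiv:2606.17313.

[C1] M. Ching, *Bar constructions for topological operads and the Goodwillie derivatives of the identity*, Geom. Topol. 9 (2005).

[C2] M. Ching, *Bar-cobar duality for operads in stable homotopy theory*, J. Topol. 5 (2012).

[DT] V. Dotsenko, P. Tamaroff, *Endofunctors and Poincaré–Birkhoff–Witt theorems*, arXiv:1804.06485.

[FG] J. Francis, D. Gaitsgory, *Chiral Koszul duality*, Selecta Math. 18 (2012).

[GR] D. Gaitsgory, N. Rozenblyum, *A study in derived algebraic geometry, Volume II*, American Mathematical Society, 2017.

[H1] G. Heuts, *Koszul duality and a conjecture of Francis–Gaitsgory*, arXiv:2408.06173.

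[H2] G. Heuts, *Lie algebras and $v_n$-periodic spaces*, Ann. of Math. 193 (2021).

[HA] J. Lurie, *Higher Algebra*, 2017.

[He] H. Heine, *A derived Milnor–Moore theorem*, arXiv:2408.06917.

[HH] J. Harper, K. Hess, *Homotopy completion and topological Quillen homology of structured ring spectra*, Geom. Topol. 17 (2013).

[Ku] N. Kuhn, *Tate cohomology and periodic localization of polynomial functors*, Invent. Math. 157 (2004).

[P] L. Pereira, *Goodwillie calculus in the category of algebras over a spectral operad*, preprint, 2013.

[PRY] D. Petersen, V. Roca i Lucio, S. Yalin, *Unifying Koszul dualities via point-set models*, arXiv:2603.29910.
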